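\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\RR}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\te}{\tilde\varepsilon}
\newcommand{\tm}{\tilde m}
\newcommand{\tQ}{\tilde Q}
\newcommand{\ka}{\varkappa}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\sH}{\mathsf H}
\newcommand{\sw}{\mathsf w}
\newcommand{\ba}{\mathbf a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
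\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[2]{\medskip\noindent{\bf step #1}\ #2\par\smallskip}

\title[Minimal blow up at an arbitrary maximum]{Minimal blow up solutions to the inhomogeneous mass critical NLS at an arbitrary maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $H^1$ solutions of $i\pa_tu+\Delta u+k(x)|u|^{4/N}u=0$ which blow up with the least possible mass $M$, in every dimension $N\ge1$. At a nondegenerate maximum of $k$ we prove existence and uniqueness at each energy above an explicit threshold. The coefficient need only be Lipschitz and have a second order expansion at that point; Rapha\"el and Szeftel required $N=2$ and $k\in C^5$. For an arbitrary Hessian, and $k$ of class $C^2$ with a Dini condition, we classify the solutions with conformal speed by their energy $E$ and their asymptotic momentum $P_0$. When the Hessian vanishes, this proves a conjecture of Rapha\"el and Szeftel in the range $2ME>|P_0|^2$. No solution exists for $2ME<|P_0|^2$. On the boundary $2ME=|P_0|^2$ we find minimal solutions which blow up faster than the conformal rate. They are unique at a maximum of finite type, which completes the classification there, and they can form a continuum otherwise.
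\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the focusing mass critical Schr\"odinger equation with a variable coefficient,
\be\label{nls}
i\pa_tu+\Delta u+k(x)f(u)=0,\qquad x\in\RR^N,\quad f(z)=|z|^{p-1}z,\quad p=1+\tfrac4N,
\ee
in any dimension $N\geq1$, under the following hypothesis.

\smallskip
\noindent{\bf Assumption (H)}: $k\in W^{1,\infty}(\RR^N)$ is real valued, $k\le 1$, and $k(x_0)=1$.
\smallskip

The Cauchy problem is locally well posed in $H^1$, see \cite{Caz}. With $F(z)=|z|^{p+1}/(p+1)$, the energy and the momentum are
$$E(u)=\frac12\int|\na u|^2-\int kF(u),\qquad P(u)=\im\int\na u\,\bar u .$$
The flow conserves the mass $\int|u|^2$ and the energy, but not the momentum. Let $Q$ be the positive radial $H^1$ solution of $\Delta Q-Q+Q^p=0$, and set
$$M=\int Q^2,\qquad J=\int|y|^2Q^2,\qquad c_Q=\int F(Q)=\frac12\int|\na Q|^2 .$$
Solutions of mass less than $M$ are global \cite{W1}. We want to list those which blow up with mass exactly $M$. Such solutions concentrate at a maximum of $k$, see \cite{M2}, \cite[Proposition 1.2]{RS}, so we fix the point $x_0$. It is convenient to let time decrease to the blow up time. Thus $\cB$ denotes the set of solutions $u\in C((0,t_0],H^1)$, with $t_0$ depending on $u$, such that
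$$\|u\|_{L^2}^2=M,\qquad \|\na u(t)\|_{L^2}\to\infty\quad\text{and}\quad|u(t)|^2\rightharpoonup M\delta_{x_0}\quad\text{as }t\downarrow0 .$$
Two solutions are identified when they agree near $t=0$ up to a constant phase.

\subsection{Constant coefficient}

For $k\equiv1$, Merle \cite{M1} used the pseudo conformal symmetry to prove that $\cB$ consists of the functions
$$(\ell t)^{-N/2}\,Q\Big(\frac{x-x_0-v_0t}{\ell t}\Big)\,e^{i\frac{|x-x_0|^2}{4t}-\frac{i}{\ell^2t}},\qquad \ell>0,\ v_0\in\RR^N .$$
They have momentum $Mv_0/2$ and energy $(J\ell^2+M|v_0|^2)/8$. So $\cB$ is parametrized by the pairs $(E,P)$ with $2ME>|P|^2$, and $\|\na u(t)\|_{L^2}$ always grows at the conformal rate $1/t$.

\subsection{Variable coefficient}

Merle \cite{M2} showed that $\cB$ can be empty if $1-k$ vanishes to an order lower than two at $x_0$. Banica, Carles and Duyckaerts \cite{BCD} constructed elements of $\cB$ for $N\le2$, $k\in C^4$ and $\na^2k(x_0)=0$.

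The main result in the subject is due to Rapha\"el and Szeftel \cite{RS}. For $N=2$, $k\in C^5$ and $\na^2k(x_0)<0$, they proved that the energy is a bijection from $\cB$ onto $(E_*,\infty)$, where
\be\label{Estar}
E_*=\frac12\int\sH(y,y)F(Q)\,dy,\qquad \sH=-\na^2k(x_0).
\ee
They left aside the higher dimensions, where $f$ is not smooth. For $\sH=0$ they conjectured that each energy $E>0$ and each asymptotic momentum $P_0$ correspond to exactly one element of $\cB$.

Later work on \eqref{nls} has weakened the hypotheses for existence. Matsui \cite{Mat} treats all $N$ when $|\na k|\lesssim|x-x_0|^{1+r}$ for some $r>0$. Fan and Wang \cite{FW} treat $N=2$, $k\in C^2$ and $\sH>0$. They leave open both the degenerate case and uniqueness, which they note seems more sensitive to the regularity of $k$. For the double power equation, see \cite{LMR} for existence and \cite{DP} for uniqueness. We know of no unconditional uniqueness theorem for \eqref{nls} with nonconstant bounded $k$ other than that of \cite{RS}.

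\subsection{Statement of the results}

We use one of two local conditions. In both, $E_*$ is defined by \eqref{Estar}.

\smallskip
\noindent{\bf (H1)}: $k(x_0+x)=1-\frac12\sH(x,x)+o(|x|^2)$ as $x\to0$, with $\sH$ positive definite.

\smallskip
\noindent{\bf (H2)}: $k$ is $C^2$ near $x_0$, and $\displaystyle\int_0\ \sup_{|x|\le r}|\na^2k(x_0+x)-\na^2k(x_0)|\,\frac{dr}{r}<\infty$.
\smallskip

\begin{theorem}[Nondegenerate maximum]\label{th1}
Let $N\ge1$ and assume {\rm(H)}, {\rm(H1)}. Every $u\in\cB$ satisfies $E(u)\ge E_*$ and $P(u(t))\to0$. For each $E>E_*$ there is exactly one $u\in\cB$ with energy $E$, and
$$t\|\na u(t)\|_{L^2}\to\|\na Q\|_{L^2}/\ell,\qquad J\ell^2=8(E-E_*).$$
If $k$ is $C^4$ near $x_0$, the value $E=E_*$ does not occur.
\end{theorem}

\begin{theorem}[Arbitrary Hessian]\label{th2}
Let $N\geq1$ and assume {\rm(H)}, {\rm(H2)}. Each $u\in\cB$, of energy $E$, is of one of two kinds.
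\begin{itemize}
\item[(i)] \emph{Conformal:} $P(u(t))$ has a limit $P_0$, and
\be\label{range}
P_0\in\ker\sH,\qquad \frac{J\ell^2}8:=E-E_*-\frac{|P_0|^2}{2M}>0,
\ee
with $t\|\na u(t)\|_{L^2}\to\|\na Q\|_{L^2}/\ell$.
\item[(ii)] \emph{Fast:} $t\|\na u(t)\|_{L^2}\to\infty$ and $\displaystyle\frac1t\int_0^t\Big|E-E_*-\frac{|P(u(\tau))|^2}{2M}\Big|d\tau\to0$.
\end{itemize}
For each $(E,P_0)$ satisfying \eqref{range}, exactly one $u\in\cB$ has energy $E$ and asymptotic momentum $P_0$.
\end{theorem}

Fast solutions do exist, and they can be classified under the following finite type condition, which implies (H2) with $\sH=0$.

\smallskip
\noindent{\bf (F)}: $k$ is $C^2$ near $x_0$, $k(x_0+x)=1-\Gamma(x)+o(|x|^d)$ and $|\na^2k(x_0+x)|\lesssim|x|^{d-2}$. Here $d\ge3$, and $\Gamma$ is continuous, positively homogeneous of degree $d$, and positive off the origin.
\smallskip

\begin{theorem}[Complete classification at a maximum of finite type]\label{th3}
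Let $N\ge1$ and assume {\rm(H)}, {\rm(F)}. Every $u\in\cB$ has an asymptotic momentum $P_0$, and $u\mapsto(E,P_0)$ is a bijection from $\cB$ onto $\{E>0,\ 2ME\ge|P_0|^2\}$. If $2ME=|P_0|^2$, then
\be\label{newrate}
t^{\frac{d+2}4}\|\na u(t)\|_{L^2}\to\frac{\|\na Q\|_{L^2}}\ell,\qquad \ell^4=\frac{128\,c_Q}{(d^2-4)J}\,\Gamma\Big(\frac{2P_0}M\Big).
\ee
\end{theorem}

Without (F), uniqueness of fast solutions can fail, even at a strict analytic maximum.

\begin{theorem}[Nonuniqueness]\label{th4}
Let $N=2$, and let $k$ satisfy {\rm(H)} and
$$k(x_0+x)=1-\frac M{6J}\,x_1^2(x_2-x_1^2)^2-|x|^{12}\quad\text{for small }x .$$
For every $\ell>0$ there is $u_\ell\in\cB$ with $E=M/8$, $P_0=(M/2,0)$ and $t^3\|\na u_\ell(t)\|_{L^2}\to\|\na Q\|_{L^2}/\ell$.
\end{theorem}

\noindent{\bf Comments on the results}

\smallskip
{\it 1. The conjecture of \cite{RS}.} Let $k$ be smooth and $\sH=0$. By Theorem \ref{th2}, the conjecture holds when $2ME>|P_0|^2$, and there is no solution when $2ME<|P_0|^2$. (The latter also follows from the elementary inequality of \cite{Ba}.) On the boundary the answer depends on $k$. There is no solution if $k\equiv1$, exactly one under (F), and a continuum in Theorem \ref{th4}.

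\smallskip
{\it 2. Regularity.} Theorem \ref{th1} contains the main theorem of \cite{RS} and the existence theorem of \cite{FW}. Besides the Lipschitz bound, it assumes only the expansion needed to define $E_*$. The Dini condition cannot be dropped from Theorem \ref{th2}, see Remark \ref{rk:dini}.

\smallskip
{\it 3. Completeness.} Theorems \ref{th1} and \ref{th3} describe all of $\cB$ whenever $k$ is smooth and the first nonzero homogeneous term of $1-k$ at $x_0$ is definite. This includes every nonconstant analytic $k$ in dimension one. Outside (F) we do not classify the fast solutions. In particular we say nothing about the single energy $E=E_*$ in Theorem \ref{th1} when $k$ is rough.

\subsection{Strategy of the proof}

We follow \cite{RS} for the modulation scheme, the mixed energy/Morawetz functional and the local virial estimate. The compactness argument for existence goes back to \cite{M0}. High order profiles with slowly varying parameters come from \cite{KMR}. Proving uniqueness by first making two solutions very close is in the spirit of \cite{Ma,DM,RS,CSZ}. The additional ingredients are as follows.

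\step{1}{Profiles of infinite order for a rough coefficient.}
We never expand $k$ to high order. Parameters are differentiated at fixed $x$, so that no derivative falls on $k$. This gives profiles with an error of arbitrarily high order, and reduces the dynamics to a perturbation of a Hamiltonian system in $2N+2$ variables (Section \ref{sec2}).

\step{2}{Existence.}
An energy estimate valid in all dimensions lets us shadow trajectories of the reduced system (Section \ref{sec3}). The fast ones appear when the soliton crosses a region where $k<1$ on its way to $x_0$.

\step{3}{The blow up speed.}
Splitting the solution into incoming and outgoing waves, as in \cite{En}, shows that no energy remains away from $x_0$. The virial identity and a Lyapunov function then determine the speed (Section \ref{sec4}).

\step{4}{Uniqueness.}
Two solutions with the same $(E,P_0)$ differ by $O(t^\infty)$. Since $f$ is not $C^2$ in high dimension, we estimate the difference in $L^2$. The required bound on the linearized flow is obtained by duality and interpolation, with no dispersive estimate for the linearized operator (Section \ref{sec5}).

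\medskip
\noindent{\bf Notations and known facts.} We set $\langle u,v\rangle=\re\int u\bar v$, $\|u\|=\|u\|_{L^2}$, $\Lambda=\frac N2+y\cdot\na$ and $q=p+1$. A dot between complex numbers is the real scalar product, and $df$ is the real differential of $f$. For $\e=\e_1+i\e_2$, let
$$L\e=-\Delta\e+\e-df(Q)\e=L_+\e_1+iL_-\e_2 .$$
We use the following standard facts, valid for all $N$; see \cite{Caz,Kw,W1,W2} and the summary in \cite[Section 2]{Mat}.

\smallskip
(a) $Q\approx\jy^{-(N-1)/2}e^{-|y|}$, and each derivative of $Q$ is $O(Q)$.

(b) If $\|u\|^2=M$ then $E^{\rm hom}(u):=\frac12\|\na u\|^2-\int F(u)\ge0$. If $\|u_j\|^2=M$, $\|\na u_j\|=\|\na Q\|$ and $E^{\rm hom}(u_j)\to0$, then $u_j\to Q$ in $H^1$ up to phases and translations.

(c) $\ker L_+={\rm span}\,\na Q$ and $\ker L_-={\rm span}\,Q$. There is a radial $\rho$, whose derivatives of all orders are $O(\jy^CQ)$, such that
\be\label{alg}
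L_+\Lambda Q=-2Q,\quad L_+\rho=|y|^2Q,\quad L_-(|y|^2Q)=-4\Lambda Q,\quad L_-(yQ)=-2\na Q .
\ee
Moreover $\langle|y|^2Q,\Lambda Q\rangle=-J$, $\langle y_jQ,\pa_jQ\rangle=-M/2$ and $\langle Q,\rho\rangle=J/2$.

(d) For all $\e\in H^1$,
\be\label{coer}
\langle L\e,\e\rangle\ge c\|\e\|_{H^1}^2-C\big(\langle\e_1,Q\rangle^2+|\langle\e_1,yQ\rangle|^2+\langle\e_1,|y|^2Q\rangle^2+\langle\e_2,\rho\rangle^2\big).
\ee

(e) Strichartz estimates: the free flow maps data in $L^2$, and sources in $L^1_tL^2_x+L^{q'}_{t,x}$, to $L^\infty_tL^2_x\cap L^q_{t,x}$. An $H^1$ solution of \eqref{nls} has $\na u\in L^q_{t,x}$ on compact time intervals.

\section{Profiles of arbitrary order and reduced dynamics}\label{sec2}

From now on $x_0=0$, $g=1-k\geq0$, and (H) holds together with (H1) or (H2). For small $\al$ and all $x$,
\be\label{gquad}
g(\al+x)\lesssim g(\al)+|x|^2 .
\ee
Under (H1) this follows from $g(\al)\approx|\al|^2$. Under (H2) it follows from $|\na g(\al)|^2\lesssim g(\al)$, which holds for nonnegative $C^2$ functions.

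\subsection{The renormalized equation}

Given $\cP=(\la,\al,\si,v)\in(0,\infty)\times\RR^N\times\RR\times\RR^N$, let
$$y=\frac{x-\al}\la,\qquad\theta=\frac{\la\si}4|y|^2+\frac\la2\,v\cdot y,\qquad G(y)=g(\al+\la y),\qquad K=1-G .$$
A dot over a parameter denotes $d/dt$, and $\pa_s=\la^2\pa_t$. The function $u=\la^{-N/2}e^{i(\gamma+\theta)}w(s,y)$ solves \eqref{nls} if and only if
\be\label{eqw}
i\pa_sw+\Delta w-w+Kf(w)=\cM(m)w,\qquad\cM(m)=im_1\Lambda+im_2\cdot\na+m_3|y|^2+m_4\cdot y+m_5,
\ee
where
\be\label{defm}
\begin{gathered}
m_1=\la(\dot\la-\si),\qquad m_2=\la(\dot\al-v),\qquad m_3=\tfrac14(\la^3\dot\si-\la\si m_1),\\
m_4=\tfrac12(\la^3\dot v-\la\si m_2),\qquad m_5=\la^2\dot\gamma-1-\tfrac14\la^2|v|^2-\tfrac12\la v\cdot m_2 .
\end{gathered}
\ee
We work in the set
$$\Omega=\{\la+|\al|<\la_*,\quad g(\al)<R\la^2,\quad|\si|+|v|<R\},$$
where $R$ is large, depending on the solutions under study, and then $\la_*$ is small. We take $d=2$ unless another value is specified, and put
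$$\ka=\la^d+\sup_y\,\jy^{-d}G(y).$$
By \eqref{gquad}, $\la^d\le\ka\lesssim\la^2$ on $\Omega$.

With $Q_{\la,\al}(x)=\la^{-N/2}Q(y)$, the reduced potential and the reduced Hamiltonian are
$$V(\la,\al)=\int gF(Q_{\la,\al})\,dx=\la^{-2}\int GF(Q)\,dy,\qquad H_0(\cP)=\frac J8\si^2+\frac M8|v|^2+V .$$
Differentiating the first expression gives
\be\label{dV}
\la^3\pa_\la V=-\langle GQ^p,\Lambda Q\rangle,\qquad\la^3\na_\al V=-\langle GQ^p,\na Q\rangle .
\ee
Let $\varpi(t)$ be $t$ plus the supremum over $0<|x|\le t^{1/3}$ of $|x|^{-2}|g(x)-\frac12\sH(x,x)|$ under (H1), or of $|\na^2g(x)-\sH|$ under (H2). Then $\varpi$ is increasing and tends to $0$ with $t$. Under (H2) we also have $\int_0\varpi\,dt/t<\infty$.

\begin{lemma}[Expansion of the potential]\label{lem:V}
If $\cP\in\Omega$ and $\la+|\al|\lesssim t\ll1$, then $|\la\na_\al V|\lesssim1$ and
\be\label{Vexp}
V=E_*+c_Q\frac{g(\al)}{\la^2}+O(\varpi),\qquad\la\pa_\la V=-2c_Q\frac{g(\al)}{\la^2}+O(\varpi).
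\ee
If in addition $|\al|\lesssim\la$, then with $V_2=\frac12c_Q\sH(\al,\al)/\la^2$,
\be\label{Vexp2}
V=E_*+V_2+O(\varpi),\qquad\la\na_\al V=c_Q\sH\al/\la+O(\varpi).
\ee
\end{lemma}

\begin{proof}
Let $g_1=\la\sH\al$ under (H1), where necessarily $|\al|\lesssim\la$, and $g_1=\la\na g(\al)$ under (H2). Then $|g_1|\lesssim\la^2$ and
$$G=g(\al)+g_1\cdot y+\tfrac12\la^2\sH(y,y)+O(\varpi\la^2\jy^4).$$
Indeed, for $|y|\le\la^{-1/2}$ this is Taylor's formula, and for larger $y$ every term is $O(\la^2|y|^2)=O(\la^3|y|^4)$. Now insert this in the definition of $V$ and in \eqref{dV}, and use $Q^p\Lambda Q=2F(Q)+\dv(yF(Q))$.
\end{proof}

\subsection{Construction of the profile}

Let $\cZ$ denote any of the operators
$$\la\pa_\la-y\cdot\na,\qquad\la\pa_{\al_j}-\pa_{y_j},\qquad\pa_\si,\qquad\pa_{v_j}.$$
These are the derivatives in $\cP$ at fixed $x$. Hence $\cZ G=0$, however rough $k$ is. For $j=0,1,2$ put
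$$[\varphi]_j(y)=\|\varphi\|_{W^{j,2N}(B(y,1))}+\la^d\|\varphi\|_{W^{j+1,2N}(B(y,1))}.$$
Given a weight $\sw(\cP)>0$, we say that $\varphi(\cP,y)$ belongs to $\cS^j(\sw)$ if two conditions hold. First, at fixed $x$ it depends smoothly on $\cP$, with values in $W^{j+1,2N}(\RR^N)$. Second, for each product $\cZ^\beta$ there is $C$ such that
$$[\cZ^\beta\varphi]_j(y)\lesssim\sw\jy^CQ(y)\quad\text{on }\Omega .$$
We write $\cS(\sw)$ for the functions of $\cP$ alone whose $\cZ$ derivatives are all $O(\sw)$. By Sobolev embedding, elements of $\cS^1(\sw)$ are pointwise $O(\sw\jy^CQ)$, and so are gradients of elements of $\cS^2(\sw)$.

Given $\mu=(0,0,\mu_3(\cP),\mu_4(\cP),0)$, consider the vector field, acting at fixed $y$,
$$\cX=\la^2(\si\pa_\la+v\cdot\pa_\al)+\frac{4\mu_3}\la\pa_\si+\frac{2\mu_4}\la\cdot\pa_v .$$
It equals $\pa_s$ when $m=\mu$.

\begin{proposition}[Profile of arbitrary order]\label{prop:W}
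For every integer $A\geq 3$ there are $W(\cP,y)$ and $\mu(\cP)$, independent of $R$, such that on $\Omega$:
\begin{gather}
W-Q\in\cS^2(\ka),\qquad\im W\in\cS^2(\la\ka),\qquad|W-Q|\lesssim\la Q,\qquad\|W\|^2=M+O(\la^{2A}),\label{W1}\\
J\mu_3+\la^3\pa_\la V\in\cS(\la\ka),\qquad\tfrac M2\mu_4+\la^3\na_\al V\in\cS(\la\ka).\label{W2}
\end{gather}
Moreover the error
$$\Psi=i\cX W+\Delta W-W+Kf(W)-\cM(\mu)W$$
satisfies $\|\jy^C\Psi\|_{H^1}\lesssim\la^{2A}$ for every $C$.
\end{proposition}

\begin{proof}
\leavevmode
\step{1}{Calculus.}
Since $\cZ G=0$, $|G|\le\ka\jy^d$ and $|\na G|\lesssim\la$, we have $GQ\in\cS^0(\ka)$, and $G$ maps $\cS^2(\sw)$ to $\cS^0(\ka\sw)$. The following rules come from the Leibniz formula and Sobolev embedding.
\begin{itemize}
\item Polynomials in $y$ and $Q^{p-1}$ act on each class by multiplication.
\item $(\varphi,\varphi')\mapsto\varphi\varphi'/Q$ maps $\cS^j(\sw)\times\cS^2(\sw')$ to $\cS^j(\sw\sw')$.
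\item $\na$, $\la\pa_\la$ and $\la\pa_\al$ map $\cS^2(\sw)$ to $\cS^1(\sw)$.
\item Integration in $y$ maps $\cS^0(\sw)$ to $\cS(\sw)$.
\end{itemize}
In particular, if $\mu\in\cS(\ka)$, then $\cX$ maps $\cS^2(\sw)$ to $\cS^1(\la\sw)$ and $\cS(\sw)$ to $\cS(\la\sw)$.

Let $\tilde L$ be $L_\pm$ plus the orthogonal projection on its kernel. We claim that $\tilde L^{-1}$ maps $\cS^0(\sw)$ to $\cS^2(\sw)$. It is an isomorphism from $W^{j,2N}$ to $W^{j+2,2N}$. Written in the variable $x$, it depends smoothly on $(\la,\al)$, which gives smoothness in $\cP$. For the decay, write $\tilde L\varphi=h$ as
$$\varphi=(1-\Delta)^{-1}(h+cQ^{p-1}\varphi+\text{a finite rank term}).$$
Convolution with the Bessel kernel preserves bounds of the form $\jy^Ce^{-\delta|y|}$, $0\le\delta\le1$, up to a change of $C$. Each iteration improves $\delta$ by $p-1$ until $\delta=1$. This gives the weighted bound on $[\varphi]_2$. The bounds on $\cZ^\beta\varphi$ follow by induction from $\tilde L\cZ\varphi=\cZ h+[\tilde L,\cZ]\varphi$, since the commutator has order two and smooth coefficients.

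\step{2}{Induction.}
Let $j_*=2A+d$, rounded up, and write $W=Q+T$. For the moment, replace $f(W)$ in the definition of $\Psi$ by $Q^{p-1}\mathsf p(T/Q)W$. Here $\mathsf p$ is the real Taylor polynomial of order $j_*$ of $z\mapsto|1+z|^{p-1}$. Suppose that $T\in\cS^2(\ka)$ and $\mu\in\cS(\ka)$, and that for some $j\ge 0$
$$\Psi\in\cS^0(\ka\la^j),\qquad\mathsf d:=\|W\|^2-M\in\cS(\ka\la^j).$$
This holds for $j=0$ with $T=0$, $\mu=0$ and $\Psi=-GQ^p$. Because $\mathsf p$ and $\mu$ are real, $\im\int\Psi\bar W=\frac12\cX\mathsf d$. Therefore
\be\label{solv}
\langle\im\Psi,Q\rangle=\tfrac12\cX\mathsf d-\im\int\Psi\bar T\in\cS(\ka\la^{j+1}).
\ee
Choose $\mu_3',\mu_4'\in\cS(\ka\la^j)$ so that $h=\re\Psi-(\mu_3'|y|^2+\mu_4'\cdot y)Q$ satisfies $\langle h,\na Q\rangle=0$ and $\langle h,\Lambda Q\rangle=\mathsf d$. By step 1 we can solve
$$L_+T_1'=h,\qquad L_-T_2'=\im\Psi-M^{-1}\langle\im\Psi,Q\rangle Q$$
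with $T'=T_1'+iT_2'\in\cS^2(\ka\la^j)$. By \eqref{alg}, $2\langle T_1',Q\rangle=-\mathsf d$.

Replace $(T,\mu)$ by $(T+T',\mu+\mu')$. The new mass defect is $2\langle T,T'\rangle+\|T'\|^2\in\cS(\ka^2\la^j)$. The new error is the sum of $\Psi-LT'-\cM(\mu')Q$, which is controlled by \eqref{solv}, and of the following terms:
\begin{itemize}
\item the new $i\cX$ applied to $T'$, in $\cS^1(\ka\la^{j+1})$;
\item the variation of $i\cX$ applied to $T$, in $\cS^1(\ka^2\la^{j-1})$;
\item products of $T'$ or $\mu'$ with at least one factor $G,T,T',\mu$, in $\cS^0(\ka^2\la^j)$.
\end{itemize}
So the induction hypothesis holds for $j+1$, and we stop at $j_*$. The first correction is real, and \eqref{dV} identifies its $\mu'$. This gives \eqref{W2} and the bound on $\im W$.

\step{3}{Truncation.}
Replace $T$ by $\chi(\la^\delta y)T$, where $\chi\in C_c^\infty$ equals $1$ near $0$. The change lies in $\cS^2(\la^j)$ for every $j$, because $1\lesssim(\la^\delta|y|)^{j/\delta}$ on its support. So the conclusions of step 2 persist, and $\Psi\in\cS^0(\la^{j_*})$. For small $\delta$ we now have $|T|+|\na T|\lesssim\la Q$. Restoring the true nonlinearity then changes $\Psi$ and $\na\Psi$ by $O(\la^{j_*}Q^p)$.
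\end{proof}

By \eqref{defm} and \eqref{W2}, the condition $m=\mu$ gives the \emph{reduced system}
\be\label{red}
\dot\la=\si,\quad\dot\al=v,\quad\dot\si=-\frac4J\pa_\la V+\Theta_1,\quad\dot v=-\frac4M\na_\al V+\Theta_2,\qquad\Theta_j\in\cS(\ka/\la^2).
\ee
From now on $A$ is large and constants may depend on it. The notation $O(t^{A'})$ means that $A'$ depends only on $A,N,d$ and tends to infinity with $A$. Its value may change from line to line.

\subsection{Two regimes of the reduced system}\label{sec:reg}

We introduce time dependent coordinates $Z=(Z_s,Z_c)$ in which \eqref{red} reads $t\dot Z=\Phi(t,Z)$. In both regimes below, we check that near $Z=0$:

\smallskip
\noindent$(*)$\ \ As $t\to0$, $\Phi(t,\cdot)$ converges in $C^1$ to some $\Phi^0$ with $\Phi^0(0)=0$. The eigenvalues of $\pa_{Z_s}\Phi^0_s(0)$ have negative real part, and $\int_0\|\Phi_c(t,\cdot)\|_{C^1}\,dt/t<\infty$.

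\medskip
\noindent{\it The conformal regime.} Let $(E,P_0,\ell)$ satisfy \eqref{range}, let $v_0=2P_0/M$ and $a=1$, and let $\Pi$ be the orthogonal projection on $\ker\sH$. Put $\hat\la=\la/t$, $\hat\al=\al/t$ and
$$Z_s=(\hat\la-\ell,\ \hat\al-v_0,\ \Pi^\perp v),\qquad Z_c=(\Pi v-v_0,\ H_0-E).$$
We have $|t^{-2}g(tx)-\frac12\sH(x,x)|\lesssim\varpi\langle x\rangle^4$. Hence
$$V(t\hat\la,t\hat\al)=\int t^{-2}g(tx)F(Q_{\hat\la,\hat\al})\,dx=E_*+\tfrac12c_Q\,\sH(\hat\al,\hat\al)/\hat\la^2+O(\varpi),$$
and the same holds for all derivatives in $(\hat\la,\hat\al)$, since they fall on $Q$. We recover $\si>0$ from $H_0$. In the limit $t\to0$, this gives $\si=\ell$ and $\pa_{Z_s}\si=0$ at $Z=0$. The system is
$$t\dot{\hat\la}=\si-\hat\la,\qquad t\dot{\hat\al}=v-\hat\al,\qquad t\dot v=-\frac{4c_Q}{M\hat\la^2}\sH\hat\al+O(\varpi),\qquad t\dot H_0=O(t),$$
with remainders measured in $C^1$. So $\Phi_c=O(\varpi)$ under (H2), while $\Pi=0$ and $\Phi_c=O(t)$ under (H1). In an eigenbasis of $\sH$, the matrix $\pa_{Z_s}\Phi_s^0(0)$ consists of entries $-1$ and of $2\times2$ blocks with trace $-1$ and positive determinant. This proves $(*)$.

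\medskip
\noindent{\it The fast regime.} Assume (F) and use its exponent $d$. Let $v_0=2P_0/M\ne0$, $E=M|v_0|^2/8$ and $a=(d+2)/4>1$. Define $\ell$ by \eqref{newrate}, that is, $a(a-1)\ell^4=8c_Q\Gamma(v_0)/J$. There is no component $Z_c$, and
$$Z=(\hat\la-\ell,\hat\si-a\ell,\hat\al,\hat v),\qquad\hat\la=\frac\la{t^a},\quad\hat\si=\frac\si{t^{a-1}},\quad\hat\al=\frac{\al-v_0t}{t^a},\quad\hat v=\frac{v-v_0}{t^{a-1}} .$$
Here $\ka\lesssim t^d$. The function $t^{-d}g(v_0t+t^ax)$ is $O(\langle x\rangle^d)$ and tends to $\Gamma(v_0)$ pointwise. As above, it follows that $t^{2a-d}V\to c_Q\Gamma(v_0)\hat\la^{-2}$ with all derivatives. Since $2a-d=2-2a$, the limit system is
$$t\dot{\hat\la}=\hat\si-a\hat\la,\qquad t\dot{\hat\si}=(1-a)\hat\si+a(a-1)\ell^4\hat\la^{-3},\qquad t\dot{\hat\al}=\hat v-a\hat\al,\qquad t\dot{\hat v}=(1-a)\hat v .$$
The first $2\times2$ block has trace $1-2a<0$ and determinant $4a(a-1)>0$. The other eigenvalues are $-a$ and $1-a$. This proves $(*)$.

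\begin{lemma}[Stability of the regimes]\label{lem:ode}
In either regime there are $\eta,t_1>0$ with the following property. Let $0<\tau<t\le t_1$, and let $Z^1,Z^2$ be paths in $\{|Z|\le\eta\}$ on $[\tau,t]$, with defects $\mathsf e^j=t\dot Z^j-\Phi(t,Z^j)$. Then
$$\sup_{[\tau,t]}|Z^1-Z^2|\lesssim|Z^1-Z^2|(\tau)+\sup_{[\tau,t]}|\mathsf e^1_s-\mathsf e_s^2|+\int_\tau^t|\mathsf e_c^1-\mathsf e_c^2|\frac{dt'}{t'} .$$
\end{lemma}

\begin{proof}
Let $Y=Z^1-Z^2$ and $\mathsf e=\mathsf e^1-\mathsf e^2$. Use a Euclidean norm in which $\pa_{Z_s}\Phi^0_s(0)$ is strictly dissipative. For small $\eta$ and $t_1$,
$$t\tfrac d{dt}|Y_s|\le-c|Y_s|+C|Y_c|+|\mathsf e_s|,\qquad t\tfrac d{dt}|Y_c|\le\|\Phi_c\|_{C^1}|Y|+|\mathsf e_c| .$$
The first inequality gives $\sup|Y_s|\lesssim|Y_s(\tau)|+\sup|Y_c|+\sup|\mathsf e_s|$. We integrate the second and absorb its first term, using $(*)$.
\end{proof}

\section{Energy estimates and construction of solutions}\label{sec3}

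\subsection{Decomposition and modulation equations}

Let $U=e^{i\theta}W$. In this section $u$ is a solution of \eqref{nls} of the form
\be\label{dec}
u=\la^{-N/2}e^{i\gamma}(U+\e)(y)=\tQ+\tilde u,
\ee
with
\be\label{stand}
\cP\in\Omega,\qquad n:=\|\e\|_{H^1}\lesssim\la,\qquad\|u\|^2=M+O(\la^{2A}).
\ee
We require $\te=e^{-i\theta}\e$ to satisfy
\be\label{orth}
\langle i\te,\varphi\rangle=0\qquad\text{for }\varphi\in\{i|y|^2Q,\ iy_jQ,\ \Lambda Q,\ \pa_jQ,\ \rho\}.
\ee
By fact (c), the matrix $m\mapsto(\langle\cM(m)Q,\varphi\rangle)_\varphi$ is invertible. In the variables $(\log\la,\al/\la,\la\si,\la v,\gamma)$, the derivatives of $W$ are $O(\la)$. So the Jacobian of \eqref{orth} is, up to normalization, a small perturbation of this matrix. By the implicit function theorem, the decomposition is locally unique, is $C^1$ in time, and can be continued as long as \eqref{stand} holds.

We put
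\begin{gather*}
\cN=F(U+\e)-F(U)-f(U)\cdot\e,\qquad\cR=f(U+\e)-f(U)-df(U)\e,\\
\cE=-\Delta\e+\e-K\big(f(U+\e)-f(U)\big),\qquad\cH=\tfrac12n^2-\int K\cN .
\end{gather*}
Since $|U|\approx Q$, distinguishing $|\e|\le|U|/2$ from $|\e|>|U|/2$ gives
\be\label{ptw}
|\cR|\lesssim Q^{p-2}|\e|^2+\mathbf 1_{p>2}|\e|^p,\qquad|\cN|\lesssim Q^{p-1}|\e|^2+|\e|^{p+1}.
\ee
In particular, in every dimension,
$$\int|\cN|+\int\jy^CQ|\cR|\lesssim n^2,\qquad\|\cE\|_{H^{-1}}\lesssim n .$$
By continuity of $df$, for every $\eta>0$,
\be\label{ptw2}
|2K\cN-df(Q)\e\cdot\e|\le(\eta+C\la)|\e|^2+C_\eta|\e|^{p+1}.
\ee

\begin{lemma}[Conservation laws and modulation]\label{lem:mod}
Let $\tm=m-\mu(\cP)$. Then
\begin{gather}
cn^2-C\la^{4A}\le\cH\lesssim n^2,\qquad E(u)=H_0(\cP)+\cH/\la^2+O(n+\la^2),\label{ener}\\
|\tm|\lesssim\ka n+n^2+\la^{2A},\label{mod}\\
J\tm_3=\|\e\|^2-\langle K\cR,\Lambda U\rangle+O(\ka n+\la n^2+\la^{2A}).\label{mod3}
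\end{gather}
\end{lemma}

\begin{proof}
Expanding the mass gives
\be\label{mass}
2\langle\te_1,Q\rangle+\|\e\|^2=O(\ka n+\la^{2A}).
\ee
With \eqref{orth}, this shows that the scalar products in \eqref{coer} are $O(\la n+\la^{2A})$. The bounds on $\cH$ then follow from \eqref{ptw2}.

Let $S(z)=\frac12\|z\|_{H^1}^2-\int KF(z)$. Then
$$\la^2E+\tfrac12\|u\|^2=S(U)+\langle S'(U),\e\rangle+\cH .$$
Now $Q$ is a critical point of $S$ when $K=1$, and $W-Q=O(\la^2)$, $\im W=O(\la^3)$. Hence $S(U)=M/2+\la^2H_0+O(\la^4)$. Also $e^{-i\theta}S'(U)=-i\la(\si\Lambda+v\cdot\na)Q+O_{L^2}(\la^2)$, so $\langle S'(U),\e\rangle=O(\la^2n)$ by \eqref{orth}. This proves \eqref{ener}.

Next, let $\psi=i\pa_sW+\Delta W-W+Kf(W)-\cM(m)W$. By \eqref{defm},
$$(\pa_s-\cX)W=\Big(m_1\la\pa_\la+m_2\cdot\la\pa_\al+\big(\tfrac{4\tm_3}\la+\si m_1\big)\pa_\si+\big(\tfrac{2\tm_4}\la+\si m_2\big)\cdot\pa_v\Big)W .$$
Therefore, in $H^1$ with any polynomial weight,
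\be\label{psi}
\psi=\Psi+i(\pa_s-\cX)W-\cM(\tm)W=-\cM(\tm)Q+O(\la|\tm|+\la^{2A}).
\ee
By \eqref{eqw},
$$i\pa_s\te-L\te+\big(K\,df(W)-df(Q)\big)\te+e^{-i\theta}K\cR-\cM(m)\te=-\psi .$$
We pair this with the functions $\varphi$ of \eqref{orth}. The time derivative drops out. By \eqref{alg} and \eqref{orth}, $\langle L\te,\varphi\rangle=0$ except for $\varphi=\Lambda Q$, where it equals $-2\langle\te_1,Q\rangle$. Using \eqref{mass}, we obtain
$$\langle\cM(\tm)Q,\varphi\rangle=\langle K\cR,e^{i\theta}\varphi\rangle-\mathbf 1_{\varphi=\Lambda Q}\|\e\|^2+O(\ka n+\la|\tm|+\la^{2A}).$$
Inverting the matrix gives \eqref{mod}. The choice $\varphi=\Lambda Q$ gives \eqref{mod3}.
\end{proof}

In particular $|m|\lesssim\la^2$, so that
\be\label{rough}
|\dot\la-\si|+|\dot\al-v|\lesssim\la,\qquad|\dot\si|+|\dot v|\lesssim1/\la,\qquad|\pa_s\gamma-1|\lesssim\la^2,\qquad|\pa_sU|\lesssim\la^2\jy^CQ .
\ee

\subsection{The virial and energy identities}

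The next proposition adapts Lemma 3.3 and Proposition 4.3 of \cite{RS}. The slow decay of the weight is what makes it work in high dimension.

Let $\omega(r)>0$ be smooth and nonincreasing, equal to $1$ for $r\le1$ and to a multiple of $r^{-\frac12(1+\frac1N)}$ for large $r$. Let $\phi$ be radial, with $\phi''=\omega^2$ and $\phi'(0)=0$. For a large constant $B$ put $\phi_B=B^2\phi(\cdot/B)$ and $\omega_B=\omega(|\cdot|/B)$. Then $\na\phi_B$ is bounded and equals $y$ for $|y|\le B$. Moreover
$$\na^2\phi_B\ge\omega_B^2,\qquad0\le\Delta\phi_B\le N,\qquad|\na^2\phi_B|\lesssim_B\jy^{-1}.$$
For a vector field $\ba$ let $\cA_\ba=\ba\cdot\na+\frac12\dv\ba$. Define
$$\cV_0=\tfrac12\langle\cA_{\na\phi_B}\e,i\e\rangle,\qquad\cV=\tfrac12\langle\na\e,i\e\rangle,\qquad\cF=\cH-\la\si\cV_0-\la v\cdot\cV,\qquad\tilde\si=\si+\frac{4\cV_0}{J\la}.$$
Then $\cF=\cH+O(\la n^2)$ and $\tilde\si=\si+O(n^2/\la)$.

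\begin{proposition}[Monotonicity formulas]\label{prop:mono}
There is a quantity $\cQ(t)\ge-C(\la n^2+\la^{2A})$ such that
\begin{align}
\frac J4\,\frac{d\tilde\si}{dt}&=-\pa_\la V+\frac\cQ{\la^3}+O\Big(\frac{\ka+n^2}{\la^2}+\la^{2A-3}\Big),\label{vir}\\
\frac d{dt}\frac\cF{\la^2}&=-\frac{\si\cQ}{\la^3}+O\Big(\frac{n^2}{\la^2}+\la^{2A-4}\Big).\label{mono}
\end{align}
\end{proposition}

\begin{proof}
With $\cD=\la(\dot\la\Lambda+\dot\al\cdot\na)$, the equation for $\e$ is
$$i\pa_s\e=\cE+(\pa_s\gamma-1)\e+i\cD\e-e^{i\theta}\psi .$$
The computations below are legitimate for $H^1$ solutions. In the original variables they amount to expanding the conservation laws and the local momentum identity for $u$ around $\tQ\in C^1_tH^3_x$.

We have $d\cN=(f(U+\e)-f(U))\cdot d\e+\cR\cdot dU$. By homogeneity, $(p+1)\cN=(f(U+\e)-f(U))\cdot\e+\cR\cdot U$. For a gradient field $\ba$, integration by parts therefore gives
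\be\label{ident}
\begin{split}
\langle\cE,\cA_\ba\e\rangle={}&\int\na\ba(\na\e,\na\e)-\frac14\int\Delta\dv\ba\,|\e|^2-\frac2N\int K\cN\dv\ba\\
&+\int\cN\,\ba\cdot\na K+\langle K\cR,\cA_\ba U\rangle .
\end{split}
\ee

\step{1}{The virial terms.}
For $\ba=\na\phi_B$ or $\ba$ constant, $\pa_s\frac12\langle\cA_\ba\e,i\e\rangle=\langle\cA_\ba\e,i\pa_s\e\rangle$. The term in $\cD$ equals $\frac12\langle i[\cD,\cA_\ba]\e,\e\rangle$. It is $O(\la n^2)$, because $|\ba|+\jy|\na\ba|$ is bounded. The term in $\psi$ is $O(\la n^2+\la^{2A})$ by \eqref{psi} and \eqref{mod}. Since $|\na K|\lesssim\la$, \eqref{ident} yields
\be\label{Vs}
\begin{aligned}
\pa_s\cV&=\langle K\cR,\na U\rangle+O(\la n^2+\la^{2A}),\\
\pa_s\cV_0&=\cQ-\|\e\|^2+\langle K\cR,\Lambda U\rangle+O(\la n^2+\la^{2A}),
\end{aligned}
\ee
where
$$\cQ=\int\na^2\phi_B(\na\e,\na\e)+\|\e\|^2-\frac14\int\Delta^2\phi_B|\e|^2-\frac2N\int K\cN\Delta\phi_B+\langle K\cR,(\cA_{\na\phi_B}-\Lambda)U\rangle .$$
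Adding \eqref{mod3} gives $J\tm_3+\pa_s\cV_0=\cQ+O(\ka n+\la n^2+\la^{2A})$. With \eqref{defm}, \eqref{W2} and \eqref{mod}, this is \eqref{vir}.

\step{2}{Lower bound on $\cQ$.}
The last term of $\cQ$ is supported in $|y|\ge B$. By \eqref{ptw} and \eqref{ptw2}, given $\eta>0$, we have for large $B$ and small $\la$
$$\cQ\ge\int\big(\omega_B^2|\na\e|^2+|\e|^2-df(Q)\e\cdot\e\big)-\eta\|\e\|^2-C\int\jy^{-1}|\e|^{p+1}.$$
Apply \eqref{coer} to $\omega_B\e$, noting that $|\na\omega_B|\lesssim\omega_B/B$. For large $B$, the first integral is at least
$$c\int(\omega_B^2|\na\e|^2+|\e|^2)-C(\la^2n^2+\la^{4A}),$$
with $c$ independent of $B$. We fix $\eta<c/2$, and then $B$. The Gagliardo--Nirenberg inequality, summed over unit cubes, gives
$$\int\jy^{-1}|\e|^{p+1}\lesssim\la^{4/N}\int\jy^{-1}(|\na\e|^2+|\e|^2).$$
Finally, $\la^{4/N}\jy^{-1}\lesssim\la^{3/N}\omega_B^2+\la$, as one sees by comparing $|y|$ with $1/\la$. The lower bound follows.

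\step{3}{The energy term.}
We have $\pa_s\cH=\langle\cE,\pa_s\e\rangle-\langle K\cR,\pa_sU\rangle-\int\cN\pa_sK$. Apply \eqref{ident} with $\ba=\la(\dot\la y+\dot\al)$, for which $\cA_\ba=\cD$ and $\ba\cdot\na K=\pa_sK$. The derivatives of $K$ cancel, and \eqref{rough} gives
$$\pa_s\cH=2\la\dot\la\cH-\la\si\|\e\|^2+\la\langle K\cR,(\si\Lambda+v\cdot\na)U\rangle+\langle\cE,ie^{i\theta}\psi\rangle+O(\la^2n^2).$$
By \eqref{psi},
$$\langle\cE,ie^{i\theta}\psi\rangle=-\langle\te,L(i\cM(\tm)Q)\rangle+O(\la n|\tm|+\la^{2A}).$$
By \eqref{alg} and \eqref{orth}, the first term on the right equals $-2\tm_1\langle\te_1,Q\rangle$. So the whole expression is $O(\la^2n^2+\la^{2A})$, by \eqref{mass} and \eqref{mod}. We now subtract \eqref{Vs}, multiplied by $\la v$ and $\la\si$ respectively. The terms in $\cR$ and $\|\e\|^2$ cancel. Since $\pa_s(\la\si)$ and $\pa_s(\la v)$ are $O(\la^2)$, we obtain \eqref{mono}.
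\end{proof}

Suppose that $\la\lesssim t\ll1$, and let $\mathcal I=n^2/\la^2$. Integrating \eqref{mono} and using \eqref{ener}, we get for $\tau<t$
\be\label{prop}
\mathcal I(t)\lesssim\mathcal I(\tau)+t^{2A-3}+\int_\tau^t\Big(\frac{\si_-\cQ_+}{\la^3}+\mathcal I\Big)dt' ,
\ee
where $\si_-$ and $\cQ_+$ denote negative and positive parts.

\subsection{Existence in the two regimes}

Fix $a\geq1$. For small $\tau$, choose parameters $\cP_\tau$, and let $u_\tau$ be the solution with $u_\tau(\tau)=\tQ$, where $\cP=\cP_\tau$ and $\gamma=0$. Call $[\tau,t^*]$ \emph{admissible} if on it $u_\tau$ has the decomposition \eqref{dec} with
$$\cP\in\Omega,\qquad n\le\la,\qquad\si\ge0,\qquad\la\approx t^a,\qquad|\al|\lesssim t,$$
all constants being fixed. Then \eqref{stand} holds, and \eqref{prop}, Gronwall's lemma and \eqref{mod} give
\be\label{small}
n+|\tm|=O(t^{A'}),\qquad\cP\text{ solves \eqref{red} up to }O(t^{A'}).
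\ee
This improves the condition $n\le\la$. So only the conditions on $\cP$ have to be propagated.

\begin{lemma}[Compactness]\label{lem:comp}
Suppose that $[\tau,t_1]$ is admissible for all small $\tau$, with $t_1$ fixed. Then, along a sequence $\tau\to0$, the parameters converge locally uniformly on $(0,t_1]$ and $u_\tau$ converges to some $u\in\cB$. This solution has the decomposition \eqref{dec} with the limiting parameters and with $n=O(t^{A'})$. In particular $E(u)=\lim_{t\to0}H_0$ and $P(u(t))=Mv/2+o(1)$.
\end{lemma}

\begin{proof}
The $u_\tau$ are uniformly bounded in $H^1(|x|>1)$. Let $\chi_r$ be a smooth cut off to $|x|>r$. The local mass identity gives $|\frac d{dt}\|\chi_ru_\tau\||\lesssim1/r$. Hence a subsequence of $u_\tau(t_1)$ converges strongly in $L^2$ and weakly in $H^1$. Let $u$ be the solution with this datum at $t_1$; it has mass $M$.

On compact subintervals of $(0,t_1]$, the $u_\tau$ are bounded in $H^1$, hence in $L^q_{t,x}$. The Strichartz estimate for differences shows that $u_\tau(t)\to u(t)$ in $L^2$ as long as $u$ exists. So $u$ inherits the $H^1$ bounds and exists on $(0,t_1]$. The parameters converge by \eqref{rough} and Ascoli's theorem, with $\gamma$ taken modulo $2\pi$. The bound on $n$ passes to the weak limit.
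\end{proof}

\begin{proposition}[Existence]\label{prop:ex}
In each regime of Section \ref{sec:reg} there is $u\in\cB$ with energy $E$, asymptotic momentum $P_0$, and $\la\sim\ell t^a$.
\end{proposition}

\begin{proof}
Choose $\cP_\tau$ so that $Z(\tau)=0$. As long as $|Z|\le\eta$, the interval is admissible, and $Z$ has defect $O(t^{A'})$ by \eqref{small}. Apply Lemma \ref{lem:ode} with $Z^2=0$, whose defect is $-\Phi(t,0)$. By $(*)$, $|Z(t)|$ is bounded by a function of $t$ which tends to $0$ and is independent of $\tau$. So $|Z|<\eta$ persists up to a fixed time $t_1$. Lemma \ref{lem:comp} gives a solution with $Z(t)\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{th4}}

Here $N=2$, so $c_Q=M/2$. We take $d=12$ and $a=3$, and set
$$c=\frac M{6J},\qquad\delta=\al_2-\al_1^2,\qquad\nu^2=\frac{4ct^2}{\la^2}.$$
Fix $\ell>0$. We propagate the bounds
\be\label{boot}
\Big|\frac\la{t^3}-\ell\Big|+\Big|\frac\si{t^2}-3\ell\Big|\le\frac\ell2,\qquad\Big|\frac{\al_1}t-1\Big|+|v-(1,0)|\le\frac12,\qquad|\nu^2\delta+2|\le1 .
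\ee
They imply admissibility, as well as $\delta=O(t^4)$ and $\ka\lesssim t^2\la^2$. Hence $\Theta_j=O(t^2)$ in \eqref{red}. By \eqref{small}, we may replace $\la,\al$ by the primitives of $\si,v$ with the same values at $\tau$, at the cost of errors $O(t^{A'})$.

Taylor's formula in \eqref{dV} gives
$$\pa_\la V=-2c_Q\frac{g(\al)}{\la^3}+O(\la),\qquad\na_\al V=c_Q\frac{\na g(\al)}{\la^2}+C\na\Delta g(\al)+O(\la^2).$$
Under \eqref{boot}, $\pa_1g(\al)=O(t^7)$, $\pa_1\Delta g(\al)=O(t)$ and $\pa_2\Delta g(\al)=O(t^2)$. So \eqref{red} becomes
$$\ddot\al_1=O(t),\qquad\ddot\al_2=-\frac{4c\,\al_1^2\delta}{\la^2}+O(t^2),\qquad\ddot\la=\frac{24c^2\al_1^2\delta^2}{\la^3}+O(t^2).$$
Let $\tilde\delta=\delta+2\nu^{-2}$. At time $\tau$ we take $\la=\ell\tau^3$, $\si=3\ell\tau^2$, $\al_1=\tau$ and $v_1=1$, and we choose $\al_2,v_2$ so that $\tilde\delta=\dot{\tilde\delta}=0$. Then $v_1=1+O(t^2)$, $\al_1=t+O(t^3)$ and $v_2=O(t)$. Therefore
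$$\ddot\delta=-\nu^2\delta-2+O(t^2),\qquad\ddot\la=\frac32(\nu^2\delta)^2\frac\la{t^2}+O(t^2).$$
In particular $\ddot\la=O(t)$, so the second derivative of $\nu^{-2}$ is $O(t^2)$. Thus $\ddot{\tilde\delta}+\nu^2\tilde\delta=O(t^2)$.

By \eqref{boot}, $\nu$ is decreasing in $t$. The energy inequality for this oscillator then gives $(\dot{\tilde\delta}^2+\nu^2\tilde\delta^2)^{1/2}\lesssim t^3$. Since $\nu\approx t^{-2}$, we get $\nu^2\delta+2=O(t)$, and so
$$\ddot\la=6\la/t^2+O(t^2).$$
The homogeneous equation has the solutions $t^3$ and $t^{-2}$. Variation of constants gives $\la=\ell t^3+O(t^4)$ and $\si=3\ell t^2+O(t^3)$.

All the bounds \eqref{boot} are thus improved up to a time $t_1$ independent of $\tau$. Lemma \ref{lem:comp} provides $u_\ell$. Since $V=O(t^2)$ and $v\to(1,0)$, its energy and momentum are as stated.\qed

\section{Determination of the blow up speed}\label{sec4}

In this section $u$ is an arbitrary element of $\cB$, with energy $E$, and $A$ is any large integer. All limits are taken as $t\to0$.

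\subsection{Variational estimates}

\begin{lemma}\label{lem:var}
For small $t$, $u$ satisfies \eqref{dec}, \eqref{stand} and \eqref{orth}, and $\la+|\al|\lesssim t$.
\end{lemma}

\begin{proof}
We have $E=E^{\rm hom}(u)+\int gF(u)$, and both terms are nonnegative. By fact (b) and the implicit function theorem,
$$u=\la_0^{-N/2}e^{i\gamma_0}(Q+\e_0)\Big(\frac{x-\al_0}{\la_0}\Big),\qquad\la_0+\|\e_0\|_{H^1}\to0,$$
where the last three scalar products in \eqref{coer} vanish for $\e_0$. Also $\al_0\to0$ by the definition of $\cB$. The mass constraint and \eqref{coer} give $\|\e_0\|_{H^1}^2\lesssim\la_0^2E^{\rm hom}(u)\lesssim\la_0^2$.

The bound $\int gF(u)\le E$ gives $\inf_{|y|\le1}g(\al_0+\la_0y)\lesssim\la_0^2$. Hence $g(\al_0)\lesssim\la_0^2$ by \eqref{gquad}. Thus \eqref{orth} holds at $(\la_0,\al_0,0,0,\gamma_0)$ up to $O(\la_0)$. We solve it exactly by moving $(\log\la,\al/\la_0,\la\si,\la v,\gamma)$ by $O(\la_0)$, which keeps $\cP$ in $\Omega$ if $R$ is large. Finally $|\dot\la|+|\dot\al|\lesssim1$ by \eqref{rough}.
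\end{proof}

\subsection{Convergence in $H^1$ away from the blow up point}

By Lemma \ref{lem:var}, $u$ is bounded in $H^1(|x|>\delta)$ and tends to $0$ in $L^2(|x|>\delta)$, for every $\delta>0$. The proof of the next lemma uses no other information on the equation near the singularity.

\begin{lemma}[Exterior convergence]\label{lem:ext}
For every $\delta>0$, $\|u(t)\|_{H^1(|x|>\delta)}\to0$. Moreover $\|\min(|x|,1)\,\tilde u(t)\|=o(t)$.
\end{lemma}

\begin{proof}
There are finitely many unit vectors $e$ such that, for each $x\neq 0$, those with $e\cdot x>|x|/2$ span $\RR^N$. After a rotation, the first claim therefore reduces to
$$\|\pa_1u(t)\|_{L^2(x_1>3\delta)}\to0 .$$
Constants may depend on $\delta\le1/3$.

\step{1}{Incoming and outgoing waves.}
Let $\delta\le r<r'\le3\delta$ and $\eta=r'-r$. Let $\chi(x_1)$ vanish for $x_1\le r$ and equal $1$ for $x_1\ge r+\eta/2$, with $|\chi^{(j)}|\lesssim\eta^{-j}$. Then $z=\chi u$ solves
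$$i\pa_tz+\Delta z=2\pa_1(\chi'u)-\chi''u-k\chi f(u).$$
Let $\pi_\pm$ be the Fourier projections on $\pm\xi_1>0$; they are bounded on $L^q$ and $L^{q'}$. For $t\ge0$ and $j\le3$,
\be\label{enss}
\big\|\mathbf 1_{x_1>r'}\,\pa_1^j\,e^{\pm it\Delta}\pi_\mp\,\mathbf 1_{x_1<r+\eta/2}\big\|_{L^2\to L^2}\lesssim\eta^{-4}.
\ee
This is a one dimensional estimate, and it is trivial for $|\xi_1|\le2$. For $|\xi_1|\geq1$ and at distance $X\geq\eta/2$, the phase of the kernel has derivative $X+2t|\xi_1|$. Each integration by parts gains a factor $(X|\xi_1|)^{-1}$. So the kernel is $O(X^{-5})$, which proves \eqref{enss}.

Fix $0<\tau<t_1$ and put
$$\mathsf A(r)=\|\pa_1u\|_{L^q([\tau,t_1]\times\{x_1>r\})}<\infty .$$
We write Duhamel's formula for $\pi_-z$ from time $\tau$, and for $\pi_+z$ from time $t_1$. On $\{x_1>r'\}$ and for $t\in[\tau,t_1]$, this gives
\be\label{inout}
\pa_1u(t)=e^{i(t-\tau)\Delta}\pi_-\pa_1z(\tau)+e^{i(t-t_1)\Delta}\pi_+\pa_1z(t_1)+\mathsf r(t).
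\ee
The functions $\chi'u$ and $\chi''u$ are $O(\eta^{-3})$ in $H^1$. By \eqref{enss}, their contribution to $\mathsf r$ is $O(t_1\eta^{-7})$ in $H^1(x_1>r')$, hence in $L^2\cap L^q$. Since $u$ is bounded in $L^q(x_1>\delta)$,
$$\|\pa_1(k\chi f(u))\|_{L^{q'}_{t,x}}\lesssim t_1^\kappa(\mathsf A(r)+\eta^{-1}),\qquad\kappa=\tfrac2{N+2}.$$
By the Strichartz estimates, on $\{x_1>r'\}$,
\be\label{rbound}
\|\mathsf r\|_{L^\infty_tL^2_x\cap L^q_{t,x}}\lesssim t_1^\kappa(\eta^{-7}+\mathsf A(r)).
\ee

\step{2}{A uniform Strichartz bound.}
For small $t_1$, \eqref{inout} and \eqref{rbound} give $\mathsf A(r')\le C\eta^{-7}+2^{-8}\mathsf A(r)$. Iterating along $r_j=(1+2^{-j})\delta$ and using $\mathsf A(\delta)<\infty$, we find $\mathsf A(2\delta)\le C$, with $C$ independent of $\tau$ and $t_1$.

\step{3}{Conclusion.}
Take $r=2\delta$ and $r'=3\delta$, and let $\tau\to0$. The first term on the right of \eqref{inout} tends weakly to zero. Hence, for all $t\le t_1$,
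$$\|\pa_1u(t)-e^{i(t-t_1)\Delta}\pi_+\pa_1z(t_1)\|_{L^2(x_1>3\delta)}\le Ct_1^\kappa .$$
As $t\to0$, the free wave converges strongly while $\pa_1u(t)$ tends weakly to zero. So the limit of the free wave has norm at most $Ct_1^\kappa$ on this set. Therefore $\limsup\|\pa_1u(t)\|_{L^2(x_1>3\delta)}\le2Ct_1^\kappa$, and $t_1$ is arbitrarily small.

For the second claim, let $\chi$ be a smooth cut off to $|x|>\delta$. Then $|\frac d{dt}\|\chi u\||\le2\|\na\chi\cdot\na u\|=o(1)$, so $\|\chi u\|=o(t)$, and likewise $\|\chi\tilde u\|=o(t)$. Near the origin, $\||x|\tilde u\|_{L^2(|x|\le2\delta)}\lesssim\delta\la\lesssim\delta t$, with a constant independent of $\delta$.
\end{proof}

\subsection{Momentum and virial laws}

Let $\ba$ be the gradient of a $C_c^\infty$ function, with $\ba=x$ near $0$. Put
$$P=P(u(t)),\qquad D=\im\int\ba\cdot\na u\,\bar u,\qquad e=E-E_*-\frac{|P|^2}{2M}.$$

\begin{lemma}\label{lem:mom}
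We have
\begin{gather}
P=\tfrac M2v+O(\la),\qquad D=\al\cdot P+\tfrac J2\la\si+o(t),\label{PD}\\
\dot P=-2\na_\al V+O(1),\qquad\dot D=4(E-E_*)-2\al\cdot\na_\al V+o(1).\label{dPD}
\end{gather}
Consequently
\be\label{key}
J\la\si=8\int_0^te\,d\tau+o(t),\qquad e\ge\tfrac J8\si^2+c\,\mathcal I-o(1).
\ee
\end{lemma}

\begin{proof}
Insert \eqref{dec} in $P$ and in $D-\al\cdot P$. The profile gives the stated main terms. By \eqref{orth}, the terms linear in $\e$ are $O(n)$ and $O(\la n)$ respectively. The quadratic terms are $O(\la)$ and $O(\|\na\tilde u\|\,\|(\ba-\al)\tilde u\|)$, and the latter is $o(t)$ by Lemma \ref{lem:ext}. This proves \eqref{PD}.

The momentum and local virial identities, together with Lemma \ref{lem:ext}, give
$$\dot P=-2\int F(u)\na g,\qquad\dot D=4E-2\int F(u)\,\ba\cdot\na g+o(1).$$
Write $F(U+\e)=F(Q)+\mathsf b+\cN$. The function $\mathsf b=F(W)-F(Q)+f(U)\cdot\e$ is $O(\la)$ in $W^{1,1}$ with any polynomial weight. In the terms containing $\mathsf b$ we integrate by parts and use $G\lesssim\la^2\jy^2$. In those containing $\cN$ we use $|\na g|\lesssim1$, $|\ba-\al|\lesssim\min(\la|y|,1)$ and \eqref{ptw}. We obtain $\int F(u)\na g=\na_\al V+O(1)$ and
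$$\int F(u)(\ba-\al)\cdot\na g=\la^{-2}\int F(Q)\,y\cdot\na G\,dy+O(\la+\la^{p-1})=2V+\la\pa_\la V+o(1).$$
By \eqref{Vexp}, the right side is $2E_*+o(1)$. This proves \eqref{dPD}.

It follows that $\frac d{dt}(D-\al\cdot P)=4e+o(1)$, which integrates to the first part of \eqref{key}. The second part follows from \eqref{ener} and \eqref{Vexp}.
\end{proof}

Since $\dot\la=\si+O(\la)$, \eqref{key} gives
$$J\la^2=16\int_0^t(t-\tau)e\,d\tau+o(t^2).$$
We draw two conclusions from this and \eqref{key}.
\begin{itemize}
\item[(C1)] If $e\to e_0$, then $e_0\ge0$ and $\la/t\to\ell=\sqrt{8e_0/J}$. If $e_0>0$, then also $\si\to\ell$ and $\mathcal I\to0$.
\item[(C2)] If $\la=o(t)$, then $\int_0^t(|e|+\mathcal I)\,d\tau=o(t)$.
\end{itemize}

\subsection{The dichotomy}

\begin{lemma}[Damping of the transverse motion]\label{lem:damp}
If $|\al|\lesssim\la$, then $\Pi^\perp P\to0$.
\end{lemma}

\begin{proof}
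Let $I=J\la^2+M|\al|^2$, so that $\dot I=4D+o(t)$ by \eqref{PD}. Consider the bounded quantities
$$\mathcal C=E-E_*-\frac D{2t}+\frac I{8t^2},\qquad Y=\frac{\Pi^\perp\al}t,\qquad\mathcal J=\frac14Y\cdot P-\frac M{16}|Y|^2 .$$
By \eqref{ener}, \eqref{Vexp2} and \eqref{PD},
\be\label{Clow}
\mathcal C\ge\tfrac M8|v-\al/t|^2+V_2-o(1).
\ee
By \eqref{Vexp2}, both $\al\cdot\na_\al V$ and $\Pi^\perp\al\cdot\na_\al V$ equal $2V_2+o(1)$. Hence \eqref{dPD} gives
\begin{align*}
t\dot{\mathcal C}&=-2(\mathcal C-V_2)+o(1),\\
t\dot{\mathcal J}&=\tfrac M8|\Pi^\perp(v-\al/t)|^2-V_2+o(1)\le\mathcal C-2V_2+o(1).
\end{align*}
Since $\la\lesssim t$, we have $|Y|^2\lesssim V_2$. Therefore $|\mathcal J|\lesssim\mathcal C+o(1)$ by \eqref{Clow}. For small $\eta>0$, the function $\mathcal L=\mathcal C+\eta\mathcal J$ thus lies between $\mathcal C/2-o(1)$ and $2\mathcal C+o(1)$. It satisfies
$$t\dot{\mathcal L}\le-(2-\eta)(\mathcal C-V_2)-\eta V_2+o(1)\le-\tfrac\eta2\mathcal L+o(1).$$
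We multiply by $t^{\eta/2-1}$ and integrate from $0$. As $\mathcal L$ is bounded, this gives $\mathcal L\le o(1)$, so $\mathcal C\to0$. By \eqref{Clow}, $Y\to0$ and $v-\al/t\to0$.
\end{proof}

\begin{lemma}\label{lem:dich}
Under {\rm(H2)}, either $\la=o(t)$ or $\la\gtrsim t$.
\end{lemma}

\begin{proof}
Let $\xi=\la/t$ and $w=t\tilde\si-\la$. By \eqref{vir} and \eqref{Vexp}, $\dot{\tilde\si}\ge-C\varpi/\la$. Hence
$$\dot\xi=w/t^2+O(1),\qquad\dot w\ge-C\varpi/\xi .$$
Suppose that $\liminf\xi=0$ and $\limsup\xi>2\delta>0$. Then there are intervals $[t_1,t_2]$, arbitrarily close to $0$, on which $\xi\ge\delta$, with $\xi(t_1)=2\delta$, $\dot\xi(t_1)\ge0$ and $\xi(t_2)=\delta$. On such an interval $w\ge-Ct\varpi/\delta$, and so $\dot\xi\ge-C\varpi/(\delta t)$. This gives $\delta^2\le C\int_0^{t_2}\varpi\,dt/t$, which is false for small $t_2$.
\end{proof}

\begin{proposition}[Conformal or fast]\label{prop:conf}
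Either $\la=o(t)$, or $P$ has a limit $P_0$ satisfying \eqref{range}. In the second case, \eqref{small} holds and $Z(t)\to0$ in the conformal regime attached to $(E,P_0)$. Under {\rm(H1)}, $P\to0$ and $E\ge E_*$ in both cases, and the first case occurs only if $E=E_*$.
\end{proposition}

\begin{proof}
Under (H1), $|\al|\lesssim\la$ because $\cP\in\Omega$. So $P\to0$ by Lemma \ref{lem:damp}, and (C1) applies with $e_0=E-E_*$.

Under (H2), we may assume $\la\gtrsim t\gtrsim|\al|$ by Lemma \ref{lem:dich}. Then $\Pi^\perp P\to0$. By \eqref{dPD} and \eqref{Vexp2}, $|\Pi\dot P|\lesssim\varpi/t$, which is integrable. So $P\to P_0\in\ker\sH$, and (C1) applies with $e_0>0$.

When $e_0>0$, (C1) gives $\la/t\to\ell$, $\si\to\ell$ and $\mathcal I\to0$. Also $v\to v_0$ and $\al/t\to v_0$, so $H_0\to E$ by \eqref{Vexp2}. Hence $Z\to0$. Since $\si>0$, letting $\tau\to0$ in \eqref{prop} gives \eqref{small}.
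\end{proof}

\begin{lemma}[The threshold energy]\label{lem:thr}
If {\rm(H1)} holds and $k$ is $C^4$ near $0$, then $E>E_*$.
\end{lemma}

\begin{proof}
Taylor's formula gives
$$V=c_Q\frac{g(\al)}{\la^2}+\frac12\int\na^2g(\al)(y,y)F(Q)+O(\la^2)\ge E_*+c\frac{|\al|^2}{\la^2}-C|\al|-C\la^2\ge E_*-C\la^2 .$$
If $E=E_*$, then \eqref{ener} yields $\si^2\lesssim\la^2$. So $|\dot\la|\lesssim\la$, and $\la$ cannot vanish at $t=0$.
\end{proof}

\begin{remark}\label{rk:dini}
The Dini condition is not used before Lemma \ref{lem:dich} in this section. Take $g=|x|^2/|\log|x||$ near $0$, which is $C^2$ with $\sH=0$. Suppose that $u\in\cB$ has $P\to P_0\ne0$ and $2ME>|P_0|^2$. By (C1), $\la\sim\ell t$, and $\al/t\to v_0\neq0$. Since $|\log t|\,t^{-2}g(tx)\to|x|^2$, \eqref{dPD} gives $t|\log t|\,\dot P\to-4c_Qv_0/\ell^2$. This contradicts the convergence of $P$. So no such solution exists, and Theorem \ref{th2} fails for this $k$.
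\end{remark}

\subsection{Fast solutions at a maximum of finite type}

\begin{proposition}\label{prop:fast}
Assume {\rm(F)} and $\la=o(t)$. Then $P$ has a limit $P_0\neq0$, and $2ME=|P_0|^2$. Moreover \eqref{small} holds, and $Z(t)\to0$ in the fast regime attached to $P_0$.
\end{proposition}

\begin{proof}
\leavevmode
\step{1}{Convergence of the momentum.}
We use the exponent $d$ of (F), and put $\varrho=\la+|\al|$. Then $\ka\lesssim\varrho^d$ and
$$G=g(\al)+\la\na g(\al)\cdot y+O(\la^2\varrho^{d-2}\jy^d).$$
By \eqref{dV},
\be\label{VF}
-\la^3\pa_\la V=2c_Qg(\al)+O(\la^2\varrho^{d-2}),\qquad\la^2|\na_\al V|\lesssim\varrho^{d-1}.
\ee
Since $g(\al)\gtrsim|\al|^d$, Young's inequality and \eqref{vir} give
\be\label{virF}
\frac J4\dot{\tilde\si}\ge\frac{c\varrho^d+\cQ_+}{\la^3}-C\big(\la^{d-3}+\mathcal I+\la^{2A-3}\big).
\ee
The term $\la^{d-3}$ can be omitted when $|\al|\gg\la$. The bracket is bounded because $d\geq3$, and so is $\tilde\si$. Therefore
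\be\label{intF}
\int_0\frac{\varrho^d+\cQ_+}{\la^3}\,dt<\infty,
\ee
and $\tilde\si$ has a limit. This limit is $0$, because $\dot\la=\tilde\si+O(\la)$ and $\la=o(t)$.

By \eqref{dPD}, \eqref{VF} and \eqref{intF}, $\dot P$ is integrable. So $P\to P_0$, and $2ME=|P_0|^2$ by (C2). Now $E\ge\int gF(u)>0$, so $v_0=2P_0/M\ne0$. Consequently $|\al|\approx t\gg\la$, and $\la\gtrsim\sqrt{g(\al)}\gtrsim t^{d/2}$.

\step{2}{Smallness of the remainder.}
Let $\mathcal I^*(t)=\sup_{(0,t]}\mathcal I$. Integrating \eqref{virF} from $0$ gives $\si_-\lesssim t\,\mathcal I^*+t^{2A-2}$. By (C2), $\mathcal I(\tau)\to0$ along a sequence. Inserting both facts and \eqref{intF} in \eqref{prop}, we obtain
$$\mathcal I^*(t)\lesssim t\,\mathcal I^*(t)+t^{2A-3}.$$
Hence $\mathcal I^*\lesssim t^{2A-3}$. Since $\la\gtrsim t^{d/2}$, this gives \eqref{small}.

\step{3}{The rate.}
Let $\la_1=\int_0^t\si=\la+O(t^{A'})$. By \eqref{red} and \eqref{VF},
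$$\ddot\la_1=\big(a(a-1)\ell^4+o(1)\big)\,t^d\la_1^{-3},\qquad\la_1(0)=\dot\la_1(0)=0 .$$
So $\la_1$ is increasing. Integrating twice gives $\la_1(t)\gtrsim t^{d+2}\la_1(t)^{-3}$, that is, $\la_1\gtrsim t^a$. Returning to the equation, we get $\dot\la_1\lesssim t^{a-1}$ and $\la_1\approx t^a$.

Consider $\xi=t^{-a}\la_1$ as a function of $\log t$. Every limit of its translates at $-\infty$ is an entire solution of
$$\xi''+(2a-1)\xi'=a(a-1)(\ell^4\xi^{-3}-\xi),$$
bounded and bounded away from $0$. The function $\xi'^2+a(a-1)(\xi^2+\ell^4\xi^{-2})$ is a strict Lyapunov function for this equation. Its minimum is attained at the only equilibrium $\xi=\ell$. An entire bounded solution starts from this equilibrium, so it is constant. Hence $\hat\la\to\ell$ and $\hat\si\to a\ell$.

Finally, $\dot v=O(t^{d-1-2a})=O(t^{2a-3})$ by \eqref{VF}. So $\hat v$ and $\hat\al$ are $O(t^{a-1})$, and $Z\to0$.
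\end{proof}

\section{Uniqueness}\label{sec5}

Let $u_1,u_2\in\cB$ have the same $(E,P_0)$. We assume either that \eqref{range} holds, or that (F) holds and $2ME=|P_0|^2$. By Propositions \ref{prop:conf} and \ref{prop:fast}, both solutions are in the same regime. For every large $A$ they satisfy \eqref{small}, and $Z^1,Z^2\to0$.

\subsection{Agreement to infinite order}

\begin{lemma}\label{lem:inf}
After multiplying $u_2$ by a constant phase, $\|u_1-u_2\|_{H^1}=O(t^\nu)$ for every $\nu$.
\end{lemma}

\begin{proof}
Letting $\tau\to0$ in Lemma \ref{lem:ode} gives $Z^1-Z^2=O(t^{A'})$, hence $\cP_1-\cP_2=O(t^{A'})$. By \eqref{defm} and \eqref{small}, $\dot\gamma_j=\la_j^{-2}+|v_j|^2/4+O(t^{A'})$. So $\gamma_1-\gamma_2=\vartheta+O(t^{A'})$ for a constant $\vartheta$. The map $(\cP,\gamma)\mapsto\tQ\in H^1$ has derivative $O(\la^{-2})$, and therefore $u_1-e^{i\vartheta}u_2=O(t^{A'})$ in $H^1$. This relation determines $e^{i\vartheta}$, which is thus independent of $A$.
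\end{proof}

\subsection{The linearized flow in $L^2$}

Fix $A$, and let $\tQ$ be the profile of $u_1$. Let $\mathcal U(t,\tau)$ be the real linear propagator of
\be\label{lin}
i\pa_t\zeta+\Delta\zeta+k\,df(\tQ)\zeta=0 .
\ee

\begin{lemma}[Polynomial growth]\label{lem:lin}
If $A$ is large, there is $C_0$, possibly depending on $A$, such that
$$\|\mathcal U(t,\tau)\|_{L^2\to L^2}\lesssim t^{-8a}(t/\tau)^{C_0}\qquad\text{for }0<\tau\le t\ll1 .$$
\end{lemma}

\begin{proof}
\leavevmode
\step{1}{Reduction to a bound in $\Sigma=H^1\cap\{x\zeta\in L^2\}$.}
The flow \eqref{lin} preserves $\langle i\zeta,\zeta'\rangle$. So, up to conjugation by $i$, $\mathcal U(t,\tau)$ is the adjoint of $\mathcal U(\tau,t)$. It therefore suffices to prove the stated bound in $\Sigma$ for both $\mathcal U(t,\tau)$ and $\mathcal U(\tau,t)$. Indeed, $\mathcal U(t,\tau)$ is then bounded on $\Sigma$ and on $\Sigma^*$, and $L^2$ lies halfway between them in the scale of the harmonic oscillator.

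We renormalize $\zeta$ as in \eqref{eqw}, and keep the same name for the result. This change of variables and its inverse have norm $O(\la^{-1})$ on $\Sigma$. The equation becomes
$$i\pa_s\zeta=(L+\cM(m)+\mathsf B)\zeta,\qquad\mathsf B=df(Q)-K\,df(W).$$
Let $h=t^{2a-1}\approx\la^2/t$. Then $h\,ds\approx dt/t$ and $|\pa_sh|\lesssim h^2$. In both regimes $\ka\lesssim h^2$. Also $|\na G|\lesssim h\jy^d$: in the conformal regime because $\la\approx h$, and in the fast regime by (F). Hence
$$|m|+\|\jy\mathsf B\|_{L^\infty}\lesssim h^2,\qquad\|\na\mathsf B\|_{L^\infty}\lesssim h .$$
We take $A$ so large that $\|\psi\|_\Sigma\lesssim h^4$, by \eqref{psi} and \eqref{small}.

\step{2}{Removal of the phase.}
Since $df(W)(iW)=if(W)$, the function $iW$ solves the linear equation up to the error $i\psi$. Write $\zeta=ibW+\hat\zeta$, with $b$ real and $\langle\hat\zeta_2,\rho\rangle=0$. Then
\be\label{hz}
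i\pa_s\hat\zeta=(L+\cM(m)+\mathsf B)\hat\zeta+(\pa_sb)W-ib\psi .
\ee
Define
$$b_0=\langle\zeta,W\rangle=\langle\hat\zeta,W\rangle,\qquad b_1=\big(\langle\hat\zeta_2,\Lambda Q\rangle,\langle\hat\zeta_2,\na Q\rangle\big),\qquad b_2=\big(\langle\hat\zeta_1,|y|^2Q\rangle,\langle\hat\zeta_1,yQ\rangle\big),$$
and, for a large constant $C$,
$$\cG=\langle L\hat\zeta,\hat\zeta\rangle+h^2\|y\hat\zeta\|^2+h^2b^2+C\big(h^{-4}b_0^2+h^{-2}|b_1|^2+|b_2|^2\big).$$
We have $\langle\hat\zeta_1,Q\rangle=b_0+O(h^2\|\hat\zeta\|)$. By \eqref{coer}, $\cG$ therefore controls $\|\hat\zeta\|_{H^1}^2$ and each of its own terms. In particular
\be\label{equiv}
h\|\zeta\|_\Sigma\lesssim\sqrt\cG\lesssim h^{-2}\|\zeta\|_\Sigma .
\ee

\step{3}{Growth of $\cG$.}
Pairing \eqref{hz} with $\rho$ gives $|\pa_sb|\lesssim\sqrt\cG$. Conservation of the symplectic form, applied to $\zeta$ and $iW$, gives
$$|\pa_sb_0|\lesssim\|\psi\|\,\|\zeta\|\lesssim h^3\sqrt\cG .$$
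Next we pair \eqref{hz} with the other functions in \eqref{orth}. All of them are orthogonal to $Q$, and $W=Q+O(h^2)$. With \eqref{alg}, this gives
$$|\pa_sb_1|\lesssim|b_0|+h^2\sqrt\cG\lesssim h^2\sqrt\cG,\qquad|\pa_sb_2|\lesssim|b_1|+h^2\sqrt\cG\lesssim h\sqrt\cG .$$
Finally, we use $L(iQ)=0$ and integrate by parts in the terms containing $\cM(m)$. We obtain
\begin{align*}
|\pa_s\langle L\hat\zeta,\hat\zeta\rangle|&\lesssim h\|\hat\zeta\|_{H^1}^2+h^2\|\hat\zeta\|_{H^1}\big(\|y\hat\zeta\|+\sqrt\cG\big)\lesssim h\cG,\\
|\pa_s\|y\hat\zeta\|^2|&\lesssim\|y\hat\zeta\|\sqrt\cG+h^2\|y\hat\zeta\|^2\lesssim h^{-1}\cG .
\end{align*}
Altogether $|\pa_s\cG|\lesssim h\cG$, that is, $|t\dot\cG|\lesssim\cG$. So $\cG(t)/\cG(\tau)$ and its inverse are bounded by a power of $t/\tau$. The losses from \eqref{equiv} and from the change of variables total $h^{-3}\la^{-2}\lesssim t^{-8a}$, up to a further power of $t/\tau$.
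\end{proof}

\subsection{Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}}

We first show that $z=u_2-u_1$ vanishes. It solves
$$i\pa_tz+\Delta z+k\,df(\tQ)z=\mathsf F,\qquad|\mathsf F|\lesssim\sw|z|,\qquad\sw=\mathsf R^{p-1}+\mathbf 1_{p>2}|\tQ|^{p-2}\mathsf R,$$
where $\mathsf R=|u_1-\tQ|+|u_2-\tQ|$. By \eqref{small} and Lemma \ref{lem:inf}, $\|\mathsf R\|_{L^q}=O(t^{A'})$. We fix $A$ so large that Lemma \ref{lem:lin} holds and
$$\|\sw(t)\|_{L^{(N+2)/2}}\lesssim t^{12a+1}.$$
This is where the profile must have high order when $N$ is large. Let $C_0$ be given by Lemma \ref{lem:lin}, fix $\nu\geq C_0$, and put
$$X=\sup_{t\le t_1}t^{-\nu}\|z\|_{L^q((0,t)\times\RR^N)}.$$
By Lemma \ref{lem:inf}, $X$ is finite. H\"older's inequality gives $\|\mathsf F\|_{L^{q'}((0,t)\times\RR^N)}\lesssim t^{\nu+12a+1}X$.

Let $z'$ solve $i\pa_tz'+\Delta z'=\mathsf F$ with $z'(0)=0$. By the Strichartz estimate, $\|z'(t)\|\lesssim t^{\nu+12a+1}X$. The difference $z-z'$ solves \eqref{lin} with the source $-k\,df(\tQ)z'$, and it is $o(t^{C_0})$ in $L^2$. Since $\|df(\tQ)\|_{L^\infty}\lesssim t^{-2a}$, Lemma \ref{lem:lin} gives
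$$\|(z-z')(t)\|\lesssim X\int_0^tt^{-8a}(t/\tau)^{C_0}\tau^{\nu+10a+1}\,d\tau\lesssim t^{\nu+2a+1}X .$$
So $\|z(t)\|\lesssim t^{\nu+2a+1}X$. The free Strichartz estimate for $z$ now yields
$$\|z\|_{L^q((0,t)\times\RR^N)}\lesssim\|df(\tQ)z\|_{L^1((0,t),L^2)}+\|\mathsf F\|_{L^{q'}((0,t)\times\RR^N)}\lesssim t^{\nu+1}X .$$
Thus $X\lesssim t_1X$, and $X=0$ for small $t_1$. Hence $u_1=u_2$.

It remains to collect the statements, recalling that $\la\|\na u\|\to\|\na Q\|$. In all three theorems, existence is Proposition \ref{prop:ex}, and uniqueness has just been proved. The other assertions of Theorem \ref{th1} are Proposition \ref{prop:conf} and Lemma \ref{lem:thr}. The alternative in Theorem \ref{th2} is Proposition \ref{prop:conf} together with (C2). Theorem \ref{th3} follows from Theorem \ref{th2} and Proposition \ref{prop:fast}.\qed

\end{document}
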